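# Closed-form diffraction phases for matter waves scattered by deep standing-wave pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the amplitudes and phases of all diffraction orders for an atom scattered by a deep standing-wave pulse. The kinetic energy and the whole momentum ladder are kept, the initial momentum is arbitrary, and the exponential edges of the pulse may have any fixed rates. The amplitude is a geometrically convergent sum of explicit terms and depends on the pulse through four numbers. For a flat-top pulse of depth $s$ we prove that its error is $O(s^{-1/2})$. Hyperbolic-secant and Gaussian pulses are covered with slower rates. Phase differences follow from an exactly conserved operator, and the overall phase follows from a dispersion relation in the edge time. We then give a temporal Talbot-Lau interferometer whose fringe shape is independent of the peak intensity in the deep limit, and we prove that this fringe is asymmetric for every edge time.

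## I. Introduction

An atom interferometer measures phase differences, so every phase that its beam splitters imprint on the atoms becomes part of the signal. In Kapitza-Dirac scattering from a standing wave, each momentum order receives its own diffraction phase [1]. Yue *et al.* [2] observed these phases as a shift and an asymmetry of the fringe of a temporal Talbot-Lau (TL) interferometer. They calculated the orders $0,\pm1,\pm2$ of a square pulse to second order in the Dyson series. This truncation fails when the pulse is both deep and long, which is the channeling regime.

Most analytical theories start from one of the neighbouring regimes. Henkel *et al.* [3] expanded around the Raman-Nath (RN) limit. Simula *et al.* [4] extended the RN formula into the channeling regime by a phenomenological substitution. Quasi-Bragg pulses have been treated by adiabatic expansion [5], by Bloch bands [6] and by the adiabatic theorem [7]. There, losses to other orders are estimated perturbatively or with two-level models [5,7,8]. For a constant depth, uniform semiclassical eigenfunctions are available [9]. These approaches do not give the phases in closed form when the edges of a deep pulse mix many bands.

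Here we solve that problem for pulses with asymptotically exponential edges. The rising edge distributes the atom over the vibrational levels of the lattice wells, and these levels interfere on the falling edge. Even the final populations therefore require the phase of every edge amplitude, and our main task is to find these phases. The result is Eq. (27), with the error bound (28).

We use several earlier ideas. The Schrödinger equation on an exponential edge is the non-stationary Mathieu equation, a quantum form of Painlevé III [10]. Our conserved operator quantizes the classical monodromy data of that equation [11]. Quantum Lax pairs are studied in Ref. [12], and the use of a second, commuting time to solve driven quantum systems is due to Sinitsyn *et al.* [13]. The overall phase is analogous to the connection constants of the classical tau function and action [14,15]. We determine it by a minimum-phase argument of the kind used in dispersion theory [16].

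Section II derives the amplitudes and phases. Section III applies them to the TL interferometer, and Sec. IV summarizes the results and their limits.

## II. The scattering amplitude and phase for a deep pulse

### A. Evolution along an exponential edge

We measure length, momentum, energy and time in the recoil units $1/k$, $\hbar k$, $E_R$ and $1/\omega_R$. The Hamiltonian is

$$H=P^2+r(t)^2\sin^2z,\qquad P=-i\partial_z, \tag{1}$$

where $r^2$ is the lattice depth. Our origin is a potential minimum, which multiplies order $l$ by $(-1)^l$ relative to Ref. [2].

The plane waves $e_{p+2l}=e^{i(p+2l)z}/\sqrt\pi$ span an invariant Bloch space with the norm of $L^2(0,\pi)$. A function $f$ on the line defines the Bloch function $\sum_je^{i\pi pj}f(z-\pi j)$, whose norm is at most $C\|(1+|z|)f\|$. We use the same symbol for both. We repeatedly use Duhamel's formula: in a unitary evolution, the error of a trial solution is at most the time integral of the norm of its residual.

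For $r\ge1$ put $x=\sqrt r\,z$ and $\psi=r^{1/4}\varphi(t,x)$. Let $\chi_n(x)$ be the Hermite functions, $\hat a$ their lowering operator, $N=\hat a^\dagger\hat a$, and $\chi_n^r=r^{1/4}\chi_n(\sqrt r z)$. Then

$$i\partial_t\varphi=[r(2N+1)+Q+O(x^6/r)]\varphi,\qquad Q=-\frac{x^4}{3}-\frac{i\dot r}{4r}(\hat a^2-\hat a^{\dagger2}). \tag{2}$$

The diagonal elements of $Q$ are $-\nu_n$, with $\nu_n=(2n^2+2n+1)/4$. The trial solution

$$e^{-i\int[(2n+1)r-\nu_n]dt}\Big[\chi_n+\frac1r\sum_{m\ne n}\frac{Q_{mn}\chi_m}{2(n-m)}\Big] \tag{3}$$

cancels the terms of order $r$ and $1$. Its residual, including the weight $1+|z|$, is at most $C(1+n)^6(1+|\dot r/r|^2+|\ddot r/r|)/r$.

Now take the edge $r=e^{t/\lambda}$, and write

$$\beta=i\lambda,\qquad q=e^{-2\pi\lambda},\qquad \xi=\pi\lambda p,\qquad v=\ln r .$$

The residual is integrable as $t\to\infty$. Hence there are exact solutions $\Psi_n$ with

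$$\|\Psi_n(t)-e^{-i\theta_n}\chi_n^r\|\le C(1+n)^6/r,\qquad \theta_n=(2n+1)\lambda r-\nu_nt, \tag{4}$$

for $r\ge1$. This holds on the line and, uniformly in $p$, in each Bloch space. Letting $t\to\infty$ shows that the $\Psi_n$ are orthonormal.

The Schrödinger equation reads $\partial_v\psi=-\beta H\psi$. The solution that starts with momentum $p$ is

$$\psi_p=\sum_{j\ge0}r^{2j-\beta p^2}\psi^{(j)},\qquad [2j+\beta(P^2-p^2)]\psi^{(j)}=-\beta\sin^2\!z\;\psi^{(j-1)}, \tag{5}$$

with $\psi^{(0)}=e_p$. The inverse of the bracket is $O(1/j)$, so the series converges for all $r$.

We need the edge amplitudes

$$S_n(p;\lambda)=\langle\Psi_n|\psi_p\rangle . \tag{6}$$

They are independent of $t$ and continuous in $p$. On the line, $\Psi_n$ approaches $e^{-iP^2t}\Phi_n$ as $t\to-\infty$, where $\Phi_n$ has the momentum wave function $S_n(p)^*/\sqrt2$.

### B. A conserved operator

We work on the line and introduce an auxiliary spin and an auxiliary time $y$. With $G=e^{iz\sigma_1/2}$, define

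$$L=P\sigma_1+W,\qquad W=r(\cosh y\sin z\,\sigma_2+\sinh y\cos z\,\sigma_3)=\tfrac r2(e^yG^2-e^{-y}G^{-2})\sigma_3 . \tag{7}$$

Multiplying out gives $L^2=H+\partial_yW+r^2\sinh^2y$, so $H+\partial_yW$ commutes with $L$. Also $\partial_y^2W=W=\lambda\partial_tW$. The two equations

$$i\partial_t\Psi=(H+\partial_yW)\Psi,\qquad i\partial_y\Psi=\lambda L\Psi \tag{8}$$

are therefore compatible. Both flows are unitary and preserve the Sobolev spaces, so their combined propagator is independent of the path in the $(t,y)$ plane.

For $\pm y>0$ we have

$$G^{\mp1}LG^{\pm1}=P\sigma_1\pm\tfrac12\pm\tfrac r2\big(e^{|y|}-e^{-|y|}G^{\mp4}\big)\sigma_3 . \tag{9}$$

The last term is bounded and integrable in $y$. Without it, the $y$-equation is a two-level problem at each momentum, solved below. Every solution thus behaves as $F(y)\varphi_\pm$ for $y\to\pm\infty$, where

$$F(y)=G^{\,\mathrm{sgn}\,y}\exp[-i\lambda(|y|/2+r\cosh y\,\sigma_3)] .$$

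Define the unitary operator $T(r)$ by $\varphi_+=T(r)\varphi_-$.

In the frame $F$, the generator of the $t$-flow is

$$H+\tfrac14+\mathrm{sgn}(y)\,P\sigma_1e^{-2i\lambda r\cosh y\,\sigma_3}+O(re^{-|y|}).$$

On smooth vectors, one integration by parts in $t$ shows that the oscillating term contributes $O(1/\cosh y)$ over any finite time interval. Both $\varphi_+$ and $\varphi_-$ therefore evolve with $H+1/4$. If $U$ is the evolution operator of Eq. (1), then

$$T(r(t))\,U(t,t')=U(t,t')\,T(r(t')). \tag{10}$$

We evaluate the spin components $T_{mm'}$, where $m,m'=\pm$ are eigenvalues of $\sigma_3$, at both ends of the edge.

*Shallow lattice.* Dropping the last term of Eq. (9) changes $T$ by $O(r)$ in norm. Put $w=\lambda re^{|y|}/2$ and remove the phase $e^{-i\lambda|y|/2}$. What remains is Demkov's model [17],

$$iw\partial_w\varphi=(\mu\sigma_1+w\sigma_3)\varphi,\qquad \mu=\lambda p\,\mathrm{sgn}\,y .$$

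Consider the solution that starts as $w^{-i\mu}(1,1)/\sqrt2$ at small $w$. Its $\sigma_1=+1$ component is

$$2^{-i\mu}\,\Gamma(\tfrac12-i\mu)\sqrt{w/2}\;J_{-1/2-i\mu}(w).$$

At large $w$ its $\sigma_3=m$ component therefore tends to $2^{-i\mu}\Gamma(\frac12-i\mu)e^{m\pi\mu/2}e^{-imw}/\sqrt{2\pi}$. The other solution follows by applying $\sigma_3$ and reversing $\mu$.

Joining the two half-lines at $y=0$ gives, up to $O(r)$ in norm,

$$T_{mm'}=\sum_{\kappa=\pm1}(mm')^{\frac{1-\kappa}2}e^{m\kappa\pi\lambda P/2}\Delta(\kappa P)\,e^{-i\kappa z}\,\Delta(\kappa P)e^{-m'\kappa\pi\lambda P/2},$$

$$\Delta(p)=\frac{(\lambda r/4)^{i\lambda p}\,\Gamma(\frac12-i\lambda p)}{\sqrt{2\pi}} . \tag{11}$$

The powers of $r$ cancel in $e^{iP^2t}Te^{-iP^2t}$. Its limit $\mathcal T$ as $t\to-\infty$ is thus Eq. (11) with $r=1$. Setting

$$(X_\pm\Phi)(p)=e^{\pi\lambda/2}\Delta(\pm p)\Delta(1\pm p)\Phi(p\pm1),$$

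we obtain

$$\mathcal T_{--}=X_++X_-,\quad \mathcal T_{+-}=e^{\xi}X_+-e^{-\xi}X_-,\quad \mathcal T_{-+}=q^{1/2}(e^{-\xi}X_+-e^{\xi}X_-). \tag{12}$$

*Deep lattice.* Fix $n$. Let $\varphi$ be $\chi_{n-1}$ with spin $m=+$, or $\chi_n$ with spin $m=-$. In the variable $x$, the operator (9) equals

$$r\sinh y\,\sigma_3+\sqrt r\,Y+\mathrm{sgn}(y)\big(\tfrac12+e^{-|y|}x^2\sigma_3\big),\qquad Y=-i\sigma_1\partial_x+e^{-|y|}x\sigma_2,$$

up to $O(r^{-1/2}e^{-|y|}(|x|^3+x^4))$. The operator $Y$ anticommutes with $\sigma_3$ and satisfies

$$\frac{Y^2}{2\sinh y}+\mathrm{sgn}(y)e^{-|y|}x^2=\frac{2N+1+e^{-|y|}\sigma_3}{2\sinh y}.$$

Since $(2N+1)\varphi=(2n-m)\varphi$, the trial solution

$$\exp\Big\{-i\lambda\Big[mr\cosh y+mn\ln\tanh\frac{|y|}2+\ln\Big(2\cosh\frac y2\Big)\Big]\Big\}\Big(1+\frac{mY}{2\sqrt r\sinh y}\Big)\varphi \tag{13}$$

has residual $O(r^{-1/2}\cosh y/\sinh^2y)$ for $|y|\ge r^{-1/2}$. It also has the asymptotic form prescribed by $F$. Its error on $|y|\ge\eta_0/\sqrt r$ is therefore $O(1/\eta_0)$, uniformly in $r$.

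In the remaining interval put $\eta=\sqrt r\,y$. As $r\to\infty$ at fixed $\eta_0$, $G$ tends to 1 and the generator tends to $\lambda(\eta\sigma_3-i\sigma_1\partial_x+x\sigma_2)$. On our two states this is the Landau-Zener matrix

$$\lambda\begin{pmatrix}\eta&-i\sqrt{2n}\\ i\sqrt{2n}&-\eta\end{pmatrix}.$$

The solution starting in the upper state has upper component $k_0^{i\lambda n}D_{-i\lambda n}(-k_0\eta)$. Here $D$ is the parabolic cylinder function and $k_0=\sqrt{2\lambda}\,e^{i\pi/4}$. Relative to the phases $e^{-im\lambda(\eta^2/2+n\ln|\eta|)}$, the asymptotics of $D$ [18] give an SU(2) scattering matrix. Its diagonal elements are $q^{n/2}$, and its lower left element is

$$e^{-i\pi/4}(2\lambda)^{i\lambda n}e^{-\pi\lambda n/2}\sqrt{2\pi\lambda n}\,/\,\Gamma(1+i\lambda n).$$

For $n=0$ only the lower state exists, and it passes unchanged.

We match to Eq. (13), taking $r\to\infty$ and then $\eta_0\to\infty$. The lower left element acquires the factor

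$$e^{-2i\lambda r}(4r)^{i\lambda n}=4^{i\lambda n}e^{-i(\theta_n-\theta_{n-1})} .$$

Its dependence on $r$ is exactly that required by Eq. (4). Define, with principal branches,

$$d_n=\frac{(8\beta)^{\beta n}\,\Gamma(1-\beta n)}{\sqrt{2\pi\beta n}},\qquad |d_n|^{-2}=q^{-n}-1 . \tag{14}$$

The conservation law (10) now gives the exact relations

$$\mathcal T_{--}\Phi_n=q^{n/2}\Phi_n,\qquad \mathcal T_{-+}\Phi_{n-1}=\frac{q^{n/2}}{d_n^*}\Phi_n,\qquad \mathcal T_{+-}\Phi_n=-\frac{q^{n/2}}{d_n}\Phi_{n-1}, \tag{15}$$

together with $\mathcal T_{+-}\Phi_0=0$.

### C. The relative phases

For $n=0$, Eqs. (12) and (15) give $X_+\Phi_0=e^{-\xi}\Phi_0/(2\cosh\xi)$. We use $\Delta(p)\Delta(-p)=1/(2\cosh\xi)$ and take the complex conjugate. This yields

$$\frac{S_0(p+1)}{S_0(p)}=\Big(\frac\beta4\Big)^{\beta(2p+1)}\frac{\Gamma(\frac12-\beta p)}{\Gamma(\frac12+\beta+\beta p)} . \tag{16}$$

Equation (12) also implies $\mathcal T_{+-}-q^{-1/2}\mathcal T_{-+}=2\sinh\xi\;\mathcal T_{--}$. Applied to $\Phi_n$, this is a three-term recurrence, with solution

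$$S_n(p)=(-1)^nd_1\cdots d_n\,h_n\,S_0(p),\qquad h_{n+1}=2\sinh\xi\;h_n-(q^{-n}-1)h_{n-1}, \tag{17}$$

where $h_0=1$. The $h_n$ are the $q^{-1}$-Hermite polynomials in $\sinh\xi$ [19].

By Eq. (16), $|S_0(p)|^2$ equals $\cosh\xi\,e^{-\pi\lambda p^2}$ times a function of period 1. The normalization $\sum_l|S_0(p+2l)|^2=1$ and Jacobi's triple product then give

$$|S_0(p)|^2=\frac{2\cosh\xi}{\sum_{k\in\mathbb Z}q^{k(k+1)/2}e^{-(2k+1)\xi}}=\prod_{k\ge1}\frac1{(1-q^k)(1+q^{k+p})(1+q^{k-p})}. \tag{18}$$

We also need the Poisson kernel of Ismail and Masson [19]. With $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, its diagonal is

$$\sum_{n\ge0}\frac{q^{n(n-1)/2}u^n}{(q;q)_n}h_n^2=\frac{(-ue^{2\xi};q)_\infty(-ue^{-2\xi};q)_\infty(u;q)^2_\infty}{(u^2/q;q)_\infty},\qquad |u|<\sqrt q . \tag{19}$$

At $u=q$ it gives $\sum_n|S_n(p)|^2=1$, so $\psi_p=\sum_nS_n(p)\Psi_n$. At $u=q^{3/4}$ it gives $|S_n(p)|\le Cq^{n/8}$.

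### D. The overall phase

One phase is still undetermined at each quasimomentum. The relations (15) cannot fix it, since they are unchanged when all $\Phi_n$ are multiplied by a phase of period 1 in $p$. We now prove that, for $|p|\le1/2$,

$$S_0(p)=2^{-1/(12\beta)}e^{-\beta c(p)}\prod_{k\ge1}g_0(\beta k)\,g_{1/2}(\beta k+\beta p)\,g_{1/2}(\beta k-\beta p), \tag{20}$$

where

$$g_a(u)=\frac{\Gamma(u+a)\,e^uu^{1/2-a-u}}{\sqrt{2\pi}},\qquad c(p)=p^2\ln4+\int_0^p\ln\frac{\Gamma(1+x)}{\Gamma(1-x)}dx-\frac5{12}\ln2-3\ln A . \tag{21}$$

Here $A=\exp[\frac1{12}-\zeta'(-1)]$ is Glaisher's constant. Equation (16) then gives $S_0$ at every other momentum.

Call the right side of Eq. (20) $\mathcal S$, and let $\beta\neq0$ range over $\mathrm{Re}\,\beta\ge0$. Stirling's formula gives $\ln g_0=1/(12u)+O(u^{-3})$ and $\ln g_{1/2}=-1/(24u)+O(u^{-3})$, so the product converges. It is analytic, has no zeros, and satisfies $|\ln\mathcal S|\le C(|\beta|+1/|\beta|)$. For $x>0$,

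$$|g_0(ix)|^{-2}=1-e^{-2\pi x},\qquad |g_{1/2}(ix)|^{-2}=1+e^{-2\pi x}.$$

Hence $|\mathcal S|=|S_0|$ for $\beta=i\lambda$, by Eq. (18).

*Continuation of $S_0$.* The large-depth expansion of the lowest Mathieu eigenvalue [18] gives $H\ge r-\frac14-C/r$. For $v\ge v'\ge0$, the propagator of $\partial_v\psi=-\beta H\psi$ therefore obeys

$$\|U_\beta(v,v')\|\le\exp\{-\mathrm{Re}\,\beta\,[(r-v/4)-(r'-v'/4)-C]\}. \tag{22}$$

With this bound in place of unitarity, the construction (3) applies to the transposed equation $\partial_v\Xi=\beta H\Xi$ at quasimomentum $-p$. It gives a solution

$$\Xi=e^{\beta(r-v/4)}[\chi_0^r+O(1/r)],$$

locally uniformly in $\beta$. For $\beta=i\lambda$ this is $\Psi_0^*$.

The series (5) converges throughout the half-plane when $|p|\le1/2$. It converges for every $p$ when $\beta$ is not real. The conserved pairing $S_0=\int_0^\pi\Xi\,\psi_p\,dz$ is thus analytic in $\beta$ and continuous up to the imaginary axis. For $|p|\le1/2$ we have $H\ge p^2$, so $\|\psi_p\|\le r^{-p^2\mathrm{Re}\beta}$. Together with Eq. (22), this gives $|S_0|\le e^{C\,\mathrm{Re}\beta}$. Since $H$ is real in the plane-wave basis, conjugating $\beta$ conjugates $S_0$.

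*Absence of zeros.* For real $\beta>0$, the nearest-neighbour elements of $-\beta H$ in the plane-wave basis are positive. All components of $\psi_p$ are then positive, and those of $\Xi\ne0$ are nonnegative. Hence $S_0>0$.

Now let $\mathrm{Re}\,\beta>0$ and $\mathrm{Im}\,\beta>0$. Equation (16) continues analytically to this quadrant, where its right side is finite and nonzero. If $S_0(p)$ vanished, the pairing of $\Xi$ with every $\psi_{p+2l}$ would vanish. We exclude this by the standard Dirichlet-quotient argument.

Put $u=\Xi/\|\Xi\|$ and $K=\langle u|P^2|u\rangle$. Then

$$-\partial_vK\le-2\,\mathrm{Re}\,\beta\,\|(P^2-K)u\|^2+2|\beta|r^2\|(P^2-K)u\|\le\frac{|\beta|^2r^4}{2\,\mathrm{Re}\,\beta}.$$

So $K$ stays bounded as $v\to-\infty$. Since $|\partial_v\ln\|\Xi\||\le|\beta|(K+r^2)$, the vector $\Xi$ never vanishes. A sequence of the vectors $u$ then converges to a unit vector, because $P^2$ has a compact resolvent in the Bloch space. But $r^{\beta(p+2l)^2}\psi_{p+2l}\to e_{p+2l}$, so this unit vector would have zero pairing with every plane wave, which is impossible. The other quadrant follows by conjugation.

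*Dispersion relation.* It follows that $\ln|S_0/\mathcal S|$ is harmonic in the half-plane. It vanishes on the imaginary axis and is at most $C(|\beta|+1/|\beta|)$. Write $\beta=-i\rho e^{i\vartheta}$ with $0<\vartheta<\pi$. The coefficient of $\sin k\vartheta$ in this function has the form $A_k\rho^k+B_k\rho^{-k}$. Integrating the upper bound against $k\sin\vartheta\pm\sin k\vartheta\ge0$ shows that each coefficient is $O(\rho+1/\rho)$. Only $k=1$ survives. Both functions are positive for $\beta>0$, so

$$S_0=\mathcal S\,e^{A_1\beta+B_1/\beta} \tag{23}$$

with real $A_1(p)$ and $B_1(p)$. Both constants vanish if $\ln S_0$ and $\ln\mathcal S$ have the same expansion as $\beta\downarrow0$. We show that each equals

$$\tfrac14\ln4\beta+\beta p^2(\ln\beta+\gamma)+\tfrac\beta4(\ln8\beta+\gamma)+o(\beta), \tag{24}$$

where $\gamma$ is Euler's constant.

*Expansion of $\mathcal S$.* At $p=0$, the duplication formula turns the logarithm of the $k$th factor into $2\ln g_0(2\beta k)-\ln g_0(\beta k)$. By Binet's integral, $\ln g_0$ has Mellin transform $\Gamma(\omega)\Gamma(-\omega)\zeta(-\omega)$. The logarithm of the product is therefore

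$$\frac1{2\pi i}\int_{\mathrm{Re}\,\omega=3/2}(2^{1-\omega}-1)\Gamma(\omega)\Gamma(-\omega)\zeta(-\omega)\zeta(\omega)\beta^{-\omega}d\omega .$$

We move the contour to $\mathrm{Re}\,\omega=-3/2$. The residues at $\omega=1,0,-1$ are

$$\frac{\ln2}{12\beta},\qquad \frac14\ln4\beta,\qquad \frac\beta4\Big(\ln\beta+\gamma+\frac43\ln2-12\ln A\Big).$$

With the prefactors in Eq. (20), they give Eq. (24) at $p=0$.

For other $p$, Eq. (21) gives

$$\ln\frac{\mathcal S(p)}{\mathcal S(0)}=\lim_{M\to\infty}\Big[\sum_{k=1}^M\ln\frac{\Gamma(\frac12+\beta k+\beta p)\Gamma(\frac12+\beta k-\beta p)}{\Gamma(\frac12+\beta k)^2}-\beta p^2\ln4M\Big].$$

The summand is $\beta^2p^2(\ln\Gamma)''(\frac12+\beta k)+O(\beta^4(1+\beta k)^{-3})$. Replacing the sum by an integral costs $O(\beta^2)$. Since $(\ln\Gamma)'(\frac12)=-\gamma-\ln4$, we obtain the $p^2$ term of Eq. (24).

*Expansion of $S_0$.* Put $\varrho=2\beta r$ and $z=\sqrt{2\beta}\,w$, so that $\partial_v=\varrho\partial_\varrho$. Then

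$$\beta H=-\tfrac12\partial_w^2+\tfrac12\varrho^2w^2-\tfrac\beta3\varrho^2w^4+O(\beta^2\varrho^2w^6).$$

Let $K_0$, $K_1$ and $I_0$ be modified Bessel functions of $\varrho$, and let $\alpha=\varrho K_1/K_0$. We approximate $\Xi$ by

$$\Xi_a=\frac{e^{-\alpha w^2/2}}{(4\beta)^{1/4}K_0^{1/2}}\Big[\max\Big(r,\frac1{2\beta}\Big)\Big]^{-\beta/4}\big[1+\beta(f_0+f_2w^2+f_4w^4)\big]. \tag{25}$$

The first factor solves the harmonic problem exactly. The terms of order $\beta$ cancel if

$$f_4=\frac1{3K_0^4}\int_\varrho^\infty\varrho K_0^4\,d\varrho,\qquad f_2=\frac6{K_0^2}\int_\varrho^\infty K_0^2f_4\frac{d\varrho}\varrho,\qquad \partial_vf_0=\tfrac14\mathbf 1_{\varrho>1}-f_2 .$$

At large $\varrho$ we have $f_4\sim\varrho/12$ and $f_2=\frac14+O(1/\varrho)$. We choose $f_0(\infty)=0$, so that $\Xi_a$ has the same leading asymptotic form as $\Xi$.

For $\varrho\ge1$, the weighted residual is $O(\beta^2\varrho^{-1}e^{\beta(r-v/4)})$, and $\|\psi_p\|\le Ce^{-\beta(r-v/4)}$ by Eq. (22). For $\varrho\le1$, it is $O(\beta^2\varrho^2)$ times a fixed power of $1+|\ln\varrho|$, and $\|\psi_p\|\le1/\varrho$. The pairing of $\Xi_a$ with $\psi_p$ thus changes by $O(\beta^2)$ between $v=\infty$ and $v=-\infty$.

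At the lower end the pairing is a Gaussian Fourier integral. There $f_2=O(K_0^{-2})$ and $f_4=O(K_0^{-4})$, so these two terms contribute a relative $O(\beta^2)$. Using $K_0=-\ln(\beta r)-\gamma+o(1)$, we find

$$S_0=(4\beta)^{1/4}e^{\beta p^2(\ln\beta+\gamma)}(2\beta)^{\beta/4}[1+\beta f_0(0)]+O(\beta^2).$$

It remains to find $f_0(0)$. The function $J=I_0K_0$ obeys $\partial_vJ=1-2\alpha J$, which implies

$$\partial_v(f_0+Jf_2+3J^2f_4)=\tfrac14\mathbf 1_{\varrho>1}-\varrho^2J^2 .$$

The terms containing $J$ on the left vanish at both ends. Hence

$$f_0(0)=\int_0^\infty\Big[J^2-\frac1{4(1+\varrho^2)}\Big]\varrho\,d\varrho=\int_0^\infty\Big[\frac1{k^2+4}-\frac{e^{-2k}}4\Big]\frac{dk}k=\frac{\gamma+\ln4}4 .$$

The middle step is Parseval's identity for the Hankel transforms

$$J=\int_0^\infty \frac{J_0(k\varrho)}{\sqrt{k^2+4}}\,dk,\qquad \frac1{\sqrt{1+\varrho^2}}=\int_0^\infty J_0(k\varrho)e^{-k}dk .$$

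This gives Eq. (24) again and completes the proof of Eq. (20). The agreement of the logarithmic terms is an independent check, since Eq. (23) leaves no freedom to adjust them.

### E. Diffraction amplitude and phase for a complete pulse

Consider a pulse with integrable depth. Choose $t_1\le t_2$ with $r(t_1)=r(t_2)=R\ge1$, and suppose that $r\ge R$ is twice continuously differentiable between them. Outside this interval we compare $r$ with the exponentials $r_e=Re^{(t-t_1)/\lambda_i}$ and $r_e=Re^{-(t-t_2)/\lambda_f}$. These reach one recoil energy at $t_i=t_1-\lambda_i\ln R$ and $t_f=t_2+\lambda_f\ln R$. Define the duration and the area under the square root of the depth,

$$\tau_0=t_f-t_i,\qquad \mathcal A=(\lambda_i+\lambda_f)R+\int_{t_1}^{t_2}r\,dt . \tag{26}$$

Let the incoming state be $e^{-ip^2(t-t_i)}e_p$. Write the outgoing state as $\sum_la_l(p)e^{-i(p+2l)^2(t-t_f)}e_{p+2l}$. Our main result is

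$$\boxed{\,a_l(p)=\sum_{n\ge0}(-1)^nS_n(p+2l;\lambda_f)\,S_n(p;\lambda_i)\,e^{-i(2n+1)\mathcal A+i\nu_n\tau_0}+\delta_l\,} \tag{27}$$

with $S_n$ given by Eqs. (14), (16), (17) and (20). The error satisfies $(\sum_l|\delta_l|^2)^{1/2}\le C\varepsilon$, where

$$\varepsilon=\int_{t\notin[t_1,t_2]}\frac{|r^2-r_e^2|}{1+r_e}dt+\frac{1+\max_{[t_1,t_2]}|\dot r/r|}R+\int_{t_1}^{t_2}\frac{1+|\dot r/r|^2+|\ddot r/r|}r\,dt . \tag{28}$$

The constant $C$ depends only on $p$ and $\lambda_i,\lambda_f>0$, and it is bounded on compact sets of these parameters.

To prove this, we follow the state through the three parts of the pulse. On the rising exponential it is $\psi_p=\sum_nS_n\Psi_n$. The $S_n$ decay geometrically, so Eq. (4) can be summed over $n$. In particular $\|\sin^2\!z\,\psi_p\|\le C/(1+r_e)$, and replacing $r_e$ by $r$ costs the first term of Eq. (28).

At $t_1$ we replace each $\Psi_n$ by the trial solution (3) and carry it to $t_2$. This costs the other two terms.

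On the falling exponential we use the time-reversed solutions $\Psi_n(t_f-t)^*$, built at quasimomentum $-p$. Their outgoing amplitudes are $S_n(-p-2l)=(-1)^nS_n(p+2l)$, and the estimates of the rising edge apply again. The three dynamical phases add up to $(2n+1)\mathcal A-\nu_n\tau_0$, which proves Eq. (27).

Three pulses of peak depth $s$ illustrate the bound.

1. For a flat top of length $T_0$ with exponential edges, take $R=\sqrt s$. Then $\varepsilon=(1+T_0)/\sqrt s$.
2. For the depth $s\,\mathrm{sech}^2(t/\lambda)$, take $R=s^{1/4}$. Then $\varepsilon=O(s^{-1/4})$, and within this error $\mathcal A=\pi\lambda\sqrt s$ and $\tau_0=\lambda\ln4s$.
3. For the depth $se^{-t^2/\sigma^2}$, take $R=\sigma$ and $\lambda_i=\lambda_f=\lambda=\sigma/\sqrt{\ln(s/\sigma^2)}$. Then $\varepsilon=O((\ln s)^{-1/2})$ as $s\to\infty$ at fixed $\lambda$.

Unlike a truncated Dyson series, Eq. (27) improves as the pulse becomes deeper. It needs neither small losses nor numerically computed band energies.

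## III. The diffraction phases in the TL interferometer

Let a pulse with exponential edges be followed by its mirror image in time. Let $\tau$ be the interval between $t_f$ of the first pulse and $t_i$ of the second. By time reversal and parity, the second pulse returns order $l$ to the initial momentum with the same amplitude $a_l(p)$. The overlap of the tails contributes $O(\lambda_fe^{-\tau/\lambda_f})$. Apart from this term, the return probability is

$$P_0(\tau)=\Big|\sum_la_l(p)^2e^{-i(p+2l)^2\tau}\Big|^2, \tag{29}$$

as in Ref. [2]. Equation (27) gives this fringe for any initial momentum, so a finite momentum spread is included by averaging over $p$.

The result is simplest for an atom at rest that is loaded slowly and released with $\lambda_f=\lambda$. By Eq. (18), the terms $n>0$ in Eq. (27) have total norm $O(e^{-\pi\lambda_i})$. Taking $s\to\infty$ and then $\lambda_i\to\infty$, we get $a_l=S_0(2l;\lambda)$ up to a common phase. We work in this limit from now on. The populations are

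$$|a_l|^2=\frac{\cosh(2\pi\lambda l)\,e^{-4\pi\lambda l^2}}{\prod_{k\ge1}(1-q^k)(1+q^k)^2}. \tag{30}$$

With $\Theta(x)=\mathrm{Im}\ln\Gamma(\frac12+ix)$, the diffraction phases $\phi_l=\phi_{-l}$ are

$$\phi_l-\phi_0=4l^2\lambda\ln\frac\lambda4-\sum_{j=0}^{2l-1}\big[\Theta(\lambda j)+\Theta(\lambda j+\lambda)\big],\qquad l\ge1. \tag{31}$$

Neither expression contains the peak depth. At a fixed separation of the flat tops, $s$ enters $\tau$ only through the term $-\lambda\ln s$. A change of intensity therefore translates the fringe without deforming it.

A phase proportional to $l^2$ also only translates the fringe. The lowest combination that measures its deformation is $\mathcal D=\phi_2-4\phi_1+3\phi_0$. The product formula for the Gamma function gives

$$\Theta(x)=-(\gamma+\ln4)x+\sum_{j\ge0}\Big[\frac x{j+\frac12}-\arctan\frac x{j+\frac12}\Big].$$

With $u_j=\lambda/(j+\frac12)$ we obtain

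$$\mathcal D=\sum_{j\ge0}\big[\arctan4u_j+2\arctan3u_j-2\arctan2u_j-6\arctan u_j\big]. \tag{32}$$

Every term is negative, by concavity of the arctangent. For fast release, $\mathcal D=-224\,\zeta(3)\lambda^3+O(\lambda^5)$.

For the atoms and wavelength of Ref. [2], $\lambda=0.1$ corresponds to an intensity decay time of about $2.5\,\mu$s. The formulas then give $|a_0|^2\approx0.58$, $|a_{\pm1}|^2\approx0.20$, $|a_{\pm2}|^2\approx0.007$ and $\mathcal D\approx-0.20$.

Finally, we prove that the fringe has no axis of symmetry for any $\lambda>0$. Suppose that it were even about $\tau_*$, and write

$$P_0(\tau_*+\tau)=\Big|\sum_{l\ge0}c_le^{-4il^2\tau}\Big|^2,\qquad c_0>0 .$$

All $c_l$ are nonzero, by Eq. (30). The Fourier coefficient at frequency $4(2l-1)$ is $c_lc_{l-1}^*$ plus products whose indices are below $l$. Evenness makes every Fourier coefficient real, so by induction every $c_l$ is real. The third differences of $2\phi_l$ would then be multiples of $\pi$.

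However, the series for $\Theta$ shows that $\Theta''(x)>0$ for $x>0$, and that $\Theta''\to0$ as $x\to\infty$. By Eq. (31), the third differences are strictly negative and tend to zero. This is a contradiction.

The same recursion recovers every $\phi_l-\phi_0$ modulo $\pi$ from a measured fringe and the single-pulse populations. Equation (31) can therefore be tested order by order.

## IV. Conclusion

We have derived the complex diffraction amplitudes of a deep standing-wave pulse for all orders and all initial momenta, with a proven error bound. The pulse enters only through its two edge times, its duration and the area under the square root of its depth. All phases are explicit, including the overall one. For slow loading and exponential release, the TL fringe has a shape independent of the intensity, and the kind of asymmetry observed by Yue *et al.* occurs at every release rate.

The edge amplitudes are exact, while the formula for a complete pulse is asymptotic in the depth at fixed edge times. It does not cover discontinuous edges such as those used in Ref. [2]. We have not evaluated the constant in the error bound, and we have neglected interactions between the atoms.
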